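\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Existence of Subsonic and\\
Subsonic-Sonic Flows in Axially Symmetric Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the theorems of Xie and
Xin on steady potential flows in infinitely long axially symmetric nozzles,
under their original hypotheses. The flow is obtained by sending a source
and a sink to the two ends of the nozzle, and its speed is bounded by
testing the equation with a truncation of the potential. A single energy
inequality, whose constant does not deteriorate at the sonic speed, then
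gives uniqueness, the far field behavior, the critical mass flux and the
sonic limit. The flow angle is estimated by the maximum principle in half
of the nozzle. No hodograph transformation or compensated compactness is
needed. The proof also shows that the subsonic-sonic flow is unique.

\section{Introduction and Main Results}

The problem of finding a subsonic flow with given mass flux in an infinite
nozzle was formulated by Bers \cite{Bers}. Xie and Xin solved it for plane
nozzles in \cite{XX1} and for axially symmetric nozzles in \cite{XX2}. The
purpose of this paper is to give a simpler proof of the three theorems of
\cite{XX2}.

The proof in \cite{XX2} is based on the equation for the stream function,
which is singular on the axis and is treated by the method of Alt,
Caffarelli and Friedman \cite{ACF}. The flow angle is estimated in
hodograph variables, and the sonic limit is taken by compensated
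compactness, in the spirit of \cite{CDSW}. The closest later work is that
of Du, Xin and Yan \cite{DXY}, who use the velocity potential and need no
symmetry. They solve mixed boundary value problems in truncated nozzles,
deduce local energy bounds from an averaged one, apply Moser iteration, and
find the far fields by a blow-up argument. Their nozzles are uniformly
$C^{2,\alpha}$ images of a cylinder, so their theorem does not contain
those of \cite{XX2}. The corresponding sonic limit was obtained in
\cite{HWW}, again by compensated compactness; see also \cite{CHW}.

Consider the steady isentropic Euler equations
\[
\Div(\rho\mathbf u)=0,\qquad
\Div(\rho\mathbf u\otimes\mathbf u)+\nabla p(\rho)=0,
\]
where $p$ is smooth, $p'>0$ and $p''\ge0$. For an irrotational flow,
$\mathbf u=(u,v,w)=\nabla\Phi$. We normalize the critical speed and
density to be $1$. Then $p'(1)=1$, and Bernoulli's law
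\begin{equation}\label{bernoulli}
\frac{q^2}{2}+\int_1^\rho\frac{p'(t)}{t}\,dt=\frac12,
\qquad q=|\nabla\Phi|,
\end{equation}
defines a smooth decreasing function $\rho=g(q^2)$ for $0\le q\le1$, with
values in $[1,\rho_0]$, $\rho_0=g(0)$. Put $j(q)=q\,g(q^2)$.
Differentiation of (\ref{bernoulli}) gives $j'=\rho\,(1-q^2/p'(\rho))$, so
\begin{equation}\label{jprime}
0<j'\le\rho_0\quad\text{on }[0,1),\qquad j(0)=0,\quad j(1)=1.
\end{equation}

With $r=\sqrt{y^2+z^2}$, the nozzle is $D=\{(x,y,z):r<f(x)\}$, where, for
some $\alpha\in(0,1)$,
\begin{equation}\label{wall}
\|f'\|_{C^\alpha(\R)}<\infty,\qquad \inf_\R f=b>0.
\end{equation}
Note that $f$ may be unbounded. A flow with mass flux $m\ge0$ is a solution
of
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
\Div\big(g(|\nabla\Phi|^2)\nabla\Phi\big)=0&\text{in }D,\\[2pt]
\partial\Phi/\partial n=0&\text{on }\partial D,\\[2pt]
\int_S g(|\nabla\Phi|^2)\,\partial\Phi/\partial l\,dS=m,
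\end{array}\right.
\end{equation}
where $S$ is any cross section and $l$ is its normal in the direction of
increasing $x$. The flow is \emph{uniformly subsonic} if
$\sup_D|\nabla\Phi|<1$. Potentials which differ by a constant are
identified.

The results are as follows.

\begin{thm}\label{T1}
Assume (\ref{wall}). There is $\bar m>0$, depending only on $f$ and the
gas, such that for $0\le m<\bar m$ problem (\ref{problem}) has a uniformly
subsonic solution $\Phi\in C^\infty(D)\cap C^1(\bar D)$ whose velocity has
the form
\begin{equation}\label{axi}
(u,v,w)=\Big(U(x,r),\;V(x,r)\frac yr,\;V(x,r)\frac zr\Big),
\end{equation}
with $U,V$ smooth and $V(x,0)=0$.
\end{thm}

For the other two theorems we assume in addition that
\begin{equation}\label{flat}
\lim_{x\to-\infty}f(x)=1,\qquad\lim_{x\to+\infty}f(x)=a>0.
\end{equation}

\begin{thm}\label{T2}
Assume (\ref{wall}) and (\ref{flat}). There is $\hat m>0$ with the
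following properties.
\begin{enumerate}
\item[(a)] For $0\le m<\hat m$ there is exactly one uniformly subsonic flow
$\Phi_m$. It has the regularity and symmetry stated in Theorem \ref{T1}.
\item[(b)] Uniformly in $r$, $(U,V)\to(q_\pm,0)$ as $x\to\pm\infty$, where
$q_-=j^{-1}(m/\pi)$ and $q_+=j^{-1}(m/\pi a^2)$.
\item[(c)] The function $M(m)=\sup_{\bar D}|\nabla\Phi_m|$ maps
$[0,\hat m)$ onto $[0,1)$.
\item[(d)] If $0<m<\hat m$, then $u>0$ in $\bar D$. Moreover, for each
$\underline m\in(0,\hat m)$ there is $\delta>0$ such that
$|\nabla\Phi_m|\ge u\ge\delta$ in $\bar D$ for all
$m\in[\underline m,\hat m)$.
\item[(e)] If $0<m<\hat m$, the flow angle $\omega=\arctan(V/U)$ satisfies
\[
\min\{0,\inf_\R\arctan f'\}\le\omega\le\max\{0,\sup_\R\arctan f'\}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Assume (\ref{wall}) and (\ref{flat}), and let $m_n\to\hat m$ with
$0\le m_n<\hat m$. Along a subsequence, the velocities
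$\mathbf u_n=\nabla\Phi_{m_n}$ and the momenta
$g(|\mathbf u_n|^2)\mathbf u_n$ converge almost everywhere to $\mathbf u$
and $g(|\mathbf u|^2)\mathbf u$. The field $\mathbf u$ has the form
(\ref{axi}), satisfies $|\mathbf u|\le1$, is curl free in the sense of
distributions, and
\begin{equation}\label{weaklimit}
\int_D g(|\mathbf u|^2)\,\mathbf u\cdot\nabla\eta=0
\qquad\text{for all }\eta\in C_c^\infty(\bar D).
\end{equation}
In particular, the momentum has zero normal trace on $\partial D$.
Furthermore, $\mathbf u$ is the velocity of the only weak solution of
(\ref{problem}) with flux $\hat m$ and speed at most $1$, and
$\nabla\Phi_m\to\mathbf u$ in $L^2_{loc}(\bar D)$ as $m\uparrow\hat m$.
\end{thm}

We add some remarks on the statements and the method.

\begin{rmk}
{\rm These statements contain Theorems 1--3 of \cite{XX2}, where the flux
is called $m_0$ and $j(q)^2$ is written $G(q^2)$. The last sentence of
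Theorem \ref{T3} is not in \cite{XX2}, and comes at no extra cost. The
uniqueness assertions do not assume symmetry.}
\end{rmk}

\begin{rmk}
{\rm There are three simplifications. First, the nozzle is never
truncated, and one test function gives the uniform gradient bound (Lemma
\ref{Lexist}). Second, one inequality (Lemma \ref{Lenergy}) replaces the
separate arguments for uniqueness, far fields, dependence on $m$ and the
sonic limit. Third, the angle estimate follows from the maximum principle
for a directional derivative of $\Phi$ (Lemma \ref{Langle}). Besides
textbook material, we quote only the H\"older estimate for gradients and
Hopf's lemma. Both are stated in Section 2, and both kinds of result are
also used in \cite{XX2}.}
\end{rmk}

\begin{rmk}
{\rm Several ingredients are borrowed. The subsonic cutoff and the
continuation in a parameter go back to Shiffman \cite{Sh} and Bers
\cite{Bers}, and the variational treatment of the potential in a nozzle is
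that of \cite{DXY}. Testing with truncations is a standard device for
equations with measure data, see \cite{BG}. Lemma \ref{Lenergy} is an
estimate of Caccioppoli type. Uniqueness in \cite{DXY} also rests on the
equation for the difference of two solutions, and the monotonicity of the
momentum is also behind \cite{HWW,CHW}. Lemma \ref{Lwall} is a version of
Gilbarg's comparison principle \cite{G}, and we deduce Theorem
\ref{T2}(d) from it along the lines of \cite{XX2}.}
\end{rmk}

Section 2 contains the weak formulation and the two quoted results.
Theorem \ref{T1} is proved in Section 3, parts (a)--(c) of Theorem
\ref{T2} in Section 4, parts (d) and (e) in Section 5, and Theorem
\ref{T3} in Section 6.

\section{The Potential Formulation}

Let $A(\xi)=g(|\xi|^2)\xi$ for $|\xi|\le1$. By (\ref{jprime}), $A$ is a
homeomorphism of the closed unit ball onto itself.

For $0<s<1$, take a smooth $\zeta:[0,\infty)\to[0,1]$ which is $1$ on
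$[0,s]$ and $0$ on $[\frac{1+s}2,\infty)$, and set
\[
j_s(q)=\int_0^q(\zeta j'+1-\zeta)\,dt,\qquad
F_s(\xi)=\int_0^{|\xi|}j_s\,dt,\qquad A_s=\nabla F_s .
\]
Then $A_s$ is smooth on $\R^3$ and $A_s(\xi)=A(\xi)$ for $|\xi|\le s$. The
symmetric matrix $A_s'(\xi)$ has eigenvalues $j_s'(|\xi|)$ and
$j_s(|\xi|)/|\xi|$, so
\begin{equation}\label{elliptic}
\lambda I\le A_s'\le\rho_0I,\qquad\lambda=\lambda(s)>0.
\end{equation}
We also write $A_1=A$, for which (\ref{elliptic}) holds on the closed unit
ball with $\lambda=0$. For $0<s\le1$ we have
\begin{equation}\label{mean}
A_s(\xi)-A_s(\xi')=Q(\xi-\xi'),\qquad
Q=\int_0^1A_s'(\xi'+t(\xi-\xi'))\,dt .
\end{equation}
Since $Q$ is symmetric and $0\le Q\le\rho_0I$, we have $Q^2\le\rho_0Q$.
This gives the familiar inequality
\begin{equation}\label{coco}
|A_s(\xi)-A_s(\xi')|^2\le
\rho_0\,\big(A_s(\xi)-A_s(\xi')\big)\cdot(\xi-\xi'),
\end{equation}
whose constant does not depend on $s$.

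A \emph{test function} is a Lipschitz function $\eta$ on $D$ which equals
constants $\eta_\pm$ when $\pm x$ is large. An \emph{$s$-flow with flux
$m$} is a Lipschitz function $\Phi$ on $D$ such that
\begin{equation}\label{weak}
\int_DA_s(\nabla\Phi)\cdot\nabla\eta=m(\eta_+-\eta_-)
\qquad\text{for all test functions }\eta.
\end{equation}
For $s=1$ we require $|\nabla\Phi|\le1$, and this is what we mean by a weak
solution of (\ref{problem}). By the divergence theorem it is equivalent to
(\ref{problem}) when $\Phi\in C^2(D)\cap C^1(\bar D)$. If
$|\nabla\Phi|\le s$, then $\Phi$ is an $s$-flow if and only if it is a weak
solution of (\ref{problem}).

By (\ref{wall}), $\partial D$ is uniformly of class $C^{1,\alpha}$. Also,
any $P,P'\in D$ are joined in $D$ by a path of length at most $C|P-P'|$.
Indeed, move both points towards the axis by the distance
$|P-P'|\sup|f'|$, stopping at the axis if it is reached, and join the new
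points by a segment. Hence a function on $D$ with $|\nabla\Phi|\le K$ has
Lipschitz constant at most $CK$.

We quote the following two results.

\medskip\noindent
{\bf (R) H\"older estimate for the gradient.} {\it Let $0<s<1$ and
$h\in L^\infty(D)$. Suppose that $\Phi\in H^1_{loc}(\bar D)$ and
$\int_DA_s(\nabla\Phi)\cdot\nabla\eta=\int_Dh\eta$ for all $\eta\in H^1(D)$
with bounded support. Then
\begin{equation}\label{holder}
\|\nabla\Phi\|_{C^\beta(\bar D)}\le
C\Big(\sup_{P\in D}\|\nabla\Phi\|_{L^2(D\cap B_1(P))}
+\|h\|_{L^\infty}\Big),
\end{equation}
where $C$ and $\beta\in(0,1)$ depend only on $\lambda$, $\rho_0$, $\alpha$,
$b$ and $\|f'\|_{C^\alpha}$. If $h=0$, then $\Phi\in C^\infty(D)$.}

\medskip
This is the classical estimate for uniformly elliptic equations with a
conormal boundary condition \cite{GG,L}. Its local form, with the
dependence of the constants, is stated in \cite[Theorems 1.1 and 1.3]{An}.
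To obtain the form (\ref{holder}), let $T$ be the quantity in parentheses.
Replace $\Phi$, $h$, $A_s(\xi)$ by $\Phi/T$, $h/T$, $A_s(T\xi)/T$, which
preserves (\ref{elliptic}). Then apply the local estimate on interior balls
and boundary patches of a fixed size, after subtracting the mean of $\Phi$
on each. Interior smoothness is the usual Schauder bootstrap \cite{GT}.

\medskip\noindent
{\bf (H) Hopf's lemma} (Finn and Gilbarg \cite{FG}; see also
\cite[Theorem 2.1]{AN}). {\it Let $\mathcal O\subset\R^2$ be a bounded
$C^{1,\alpha}$ domain, and let $E$ be a H\"older continuous, symmetric,
positive definite matrix function on $\bar{\mathcal O}$. Suppose that
$\phi\in C^1(\bar{\mathcal O})$ is a weak solution of
$\Div(E\nabla\phi)=0$, and that $\phi<\phi(P)$ in $\mathcal O$ for some
$P\in\partial\mathcal O$. Then the outer normal derivative of $\phi$ at $P$
is positive.}

\section{Subsonic Flows with Small Mass Flux}

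In this section only (\ref{wall}) is assumed.

\begin{lem}\label{Lexist}
For every $0<s<1$ and $m\ge0$ there is an $s$-flow
$\Phi_{s,m}\in C^\infty(D)$ with flux $m$ which depends only on $(x,r)$ and
satisfies
\begin{equation}\label{bound}
\|\nabla\Phi_{s,m}\|_{C^\beta(\bar D)}\le C_s\,m .
\end{equation}
The constant $C_s$ does not depend on $m$.
\end{lem}

\begin{pf}
Step 1. A source and a sink. Let $X$ be the Hilbert space of functions
$\eta\in H^1_{loc}(\bar D)$ with $\nabla\eta\in L^2(D)$, modulo constants.
Let $\ell_k(\eta)$ be the mean of $\eta$ over the ball $B_b((k,0,0))$ minus
its mean over $B_b((-k,0,0))$. By Poincar\'e's inequality in the cylinder
$\{r<b,\ |x|<k+b\}\subset D$, the functional $\ell_k$ is bounded on $X$. By
(\ref{elliptic}),
\[
\eta\longmapsto\int_DF_s(\nabla\eta)-m\,\ell_k(\eta)
\]
is continuous, strictly convex and coercive on $X$. It therefore has a
unique minimizer $\Phi^k$, and
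\begin{equation}\label{EL}
\int_DA_s(\nabla\Phi^k)\cdot\nabla\eta=m\,\ell_k(\eta)
\qquad\text{for all }\eta\in X.
\end{equation}
Now (R) applies with $\|h\|_{L^\infty}\le Cm$. Since
$\nabla\Phi^k\in L^2(D)$, it shows that $K=\sup_D|\nabla\Phi^k|$ is finite.
Normalize $\Phi^k(0)=0$. By uniqueness, $\Phi^k$ is invariant under
rotations about the axis.

Step 2. A bound independent of $k$. Fix $P\in D$. On $D\cap B_1(P)$ the
values of $\Phi^k$ lie in an interval $[t_1,t_2]$ of length at most $CK$.
In (\ref{EL}) take
\[
\eta=\min\{\max\{\Phi^k,t_1\},t_2\}.
\]
This function equals $\Phi^k$ on $D\cap B_1(P)$, and
$A_s(\nabla\Phi^k)\cdot\nabla\eta\ge\lambda|\nabla\eta|^2$ almost
everywhere in $D$. Any two means of $\eta$ differ by at most $t_2-t_1$.
Hence
\[
\lambda\int_{D\cap B_1(P)}|\nabla\Phi^k|^2\le m\,\ell_k(\eta)
\le m(t_2-t_1)\le CmK.
\]
Inserting this into (\ref{holder}) gives
\[
K\le\|\nabla\Phi^k\|_{C^\beta(\bar D)}\le C\big(\sqrt{mK}+m\big).
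\]
Thus $K\le Cm$, and then $\|\nabla\Phi^k\|_{C^\beta(\bar D)}\le Cm$, with
$C$ independent of $k$ and $m$.

Step 3. Passage to the limit. By the Arzel\`a--Ascoli theorem, a
subsequence of $\Phi^k$ converges in $C^1_{loc}(\bar D)$ as $k\to\infty$.
The limit $\Phi_{s,m}$ depends only on $(x,r)$ and satisfies (\ref{bound}).
Each test function $\eta$ belongs to $X$, and
$\ell_k(\eta)=\eta_+-\eta_-$ for large $k$. So (\ref{EL}) becomes
(\ref{weak}), and the limit is smooth in $D$ by (R).
\end{pf}

\noindent{\bf Proof of Theorem \ref{T1}:} Take $s=1/2$ and
$\bar m=1/(2C_{1/2})$. For $m<\bar m$ the function $\Phi=\Phi_{1/2,m}$ has
$|\nabla\Phi|\le1/2$, so it solves (\ref{problem}). Formula (\ref{axi})
holds with the smooth functions $U=\Phi_x(x,r,0)$ and $V=\Phi_y(x,r,0)$.
Since $\Phi$ is even in $y$, $V(x,0)=0$.\hfill$\Box$

\section{The Critical Mass Flux}

From now on (\ref{flat}) is also assumed, so $f$ is bounded. Write
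$D(x_0,L)=D\cap\{|x-x_0|<L\}$ and $e_1=(1,0,0)$. The next lemma is the
basis of this section and of Section 6.

\begin{lem}\label{Lenergy}
Let $0<s\le1$, and let $\Phi^1,\Phi^2$ be Lipschitz functions on $D$ with
$|\nabla\Phi^i|\le K$, where $K\le1$ if $s=1$. Put
$Z=A_s(\nabla\Phi^1)-A_s(\nabla\Phi^2)$. Let $x_0\in\R$ and $L\ge2$, and
suppose that
\begin{equation}\label{defect}
\Big|\int_DZ\cdot\nabla\eta\Big|\le\eps\,\|\nabla\eta\|_{L^\infty}
\end{equation}
for all test functions $\eta$ with $\nabla\eta=0$ outside $D(x_0,L)$. Then
\begin{equation}\label{energy}
\int_{D(x_0,L/2)}|Z|^2\le C\Big(\frac1L+\eps\Big),
\end{equation}
where $C$ depends only on $K$, $\rho_0$ and $\sup f$.
\end{lem}

\begin{pf}
Let $\phi=\Phi^1-\Phi^2$ and $\phi_0(x)=\phi(x,0,0)$. Then
$|\phi-\phi_0|\le2K\sup f$. With $\chi(x)=\max\{1-|x-x_0|/L,\,0\}$, take
\[
\eta=\chi^2(\phi-\phi_0)+\int_{-\infty}^x\chi^2\phi_0'\,dt,
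\qquad
\nabla\eta=\chi^2\nabla\phi+2\chi\chi'(\phi-\phi_0)e_1 .
\]
This $\eta$ is admissible in (\ref{defect}), and $|\nabla\eta|\le C$. By
(\ref{coco}) and Young's inequality,
\begin{align*}
\frac1{\rho_0}\int_D\chi^2|Z|^2\le\int_D\chi^2Z\cdot\nabla\phi
&\le C\eps+C\int_D\chi|\chi'||Z|\\
&\le C\eps+\frac1{2\rho_0}\int_D\chi^2|Z|^2+C\int_D|\chi'|^2 .
\end{align*}
The last integral is at most $C/L$, and $\chi\ge1/2$ on $D(x_0,L/2)$.
\end{pf}

Suppose that $\Phi^1,\Phi^2$ are $s$-flows with fluxes $m_1,m_2$.
Integration along the axis gives
$|\eta_+-\eta_-|\le2L\|\nabla\eta\|_{L^\infty}$ for the functions $\eta$ in
(\ref{defect}). So (\ref{defect}) holds with $\eps=2L|m_1-m_2|$. If
$m_1=m_2$, we let $L\to\infty$ and find $Z=0$. As $A_s$ is injective,
\begin{equation}\label{unique}
\text{for $0<s\le1$, an $s$-flow is determined by its flux.}
\end{equation}
If $0<|m_1-m_2|\le1/4$, we choose $L=|m_1-m_2|^{-1/2}$ and find
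\begin{equation}\label{stable}
\sup_{x_0\in\R}\int_{D(x_0,1)}
|A_s(\nabla\Phi^1)-A_s(\nabla\Phi^2)|^2\le C|m_1-m_2|^{1/2}.
\end{equation}

\begin{lem}\label{Lfar}
Let $0<s<1$. Then $M_s(m)=\sup_D|\nabla\Phi_{s,m}|$ is continuous on
$[0,\infty)$. Moreover, $\nabla\Phi_{s,m}\to q_\pm e_1$ uniformly as
$x\to\pm\infty$, where $j_s(q_-)=m/\pi$ and $j_s(q_+)=m/\pi a^2$.
\end{lem}

\begin{pf}
Suppose that $\|Z\|_{C^\beta(\bar D)}\le N$ and $P=(x_0,y_0,z_0)\in\bar D$.
Then $|Z|\ge|Z(P)|/2$ on $D\cap B_t(P)$ for $t=(|Z(P)|/2N)^{1/\beta}\le1$.
This set has volume at least $ct^3$, so
\begin{equation}\label{interp}
|Z(P)|^{2+3/\beta}\le C(N)\int_{D(x_0,1)}|Z|^2 .
\end{equation}
Also $|A_s(\xi)-A_s(\xi')|\ge\lambda|\xi-\xi'|$. Hence (\ref{bound}),
(\ref{stable}) and (\ref{interp}) show that $\nabla\Phi_{s,m}$ depends
continuously on $m$ in the supremum norm.

For the limit as $x\to+\infty$, apply Lemma \ref{Lenergy} to
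$\Phi^1=\Phi_{s,m}$ and $\Phi^2=q_+x$. Here
\[
\int_DZ\cdot\nabla\eta=\frac m{\pi a^2}
\Big(\pi a^2(\eta_+-\eta_-)-\int_D\eta_x\Big).
\]
Fix $L$, and take $x_0$ so large that
$\sigma=\max_{|x-x_0|\le L}|f-a|$ is less than $a$. Then $D(x_0,L)$
consists of a cylinder of radius $a-\sigma$ and a set of volume at most
$CL\sigma$. The integral of $\eta_x$ over the cylinder is
$\pi(a-\sigma)^2(\eta_+-\eta_-)$. So (\ref{defect}) holds with
$\eps=CL\sigma$. Since $\sigma\to0$ as $x_0\to+\infty$,
\[
\limsup_{x_0\to+\infty}\int_{D(x_0,1)}|Z|^2\le C/L .
\]
Let $L\to\infty$ and use (\ref{interp}). The other end is treated in the
same way.
\end{pf}

\noindent{\bf Proof of Theorem \ref{T2}(a)--(c):} By (\ref{unique}), a
uniformly subsonic flow with flux $m$ is unique, and it equals $\Phi_{s,m}$
for every $s<1$ which bounds its speed. So any such flow is smooth and
symmetric. By Lemma \ref{Lfar} it has the limits in (b), because
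$q_\pm\le s$ and $j_s=j$ on $[0,s]$.

The function $M_s$ is continuous, $M_s(0)=0$, and
$M_s(m)\ge j_s^{-1}(m/\pi)$. Hence there is a smallest $m_s$ with
$M_s(m_s)=s$, and $0<m_s\le\pi j(s)<\pi$. For $0\le m\le m_s$ we have
$M_s(m)\le s$, so $\Phi_{s,m}$ is a uniformly subsonic solution of
(\ref{problem}). Thus (a) and (b) hold with
\[
\hat m=\sup_{0<s<1}m_s .
\]
If $s<s'<1$ and $m\le m_s$, then $\Phi_{s',m}=\Phi_{s,m}$, so
$M_{s'}(m)\le s<s'$. It follows that $m_s<m_{s'}\le\hat m$. Since $M(0)=0$
and $M(m_s)=s$ for every $s\in(0,1)$, (c) follows.\hfill$\Box$

\section{Properties of the Subsonic Flows}

Let $\Phi$ be a uniformly subsonic flow, let $e\in\R^3$, and let $D'$ be
either $D$ or the half nozzle $D\cap\{y>0\}$. Then
\begin{equation}\label{minimum}
\inf_{D'}\,e\cdot\nabla\Phi=\inf_{\partial D'}\,e\cdot\nabla\Phi .
\end{equation}
Indeed, $\phi=e\cdot\nabla\Phi$ solves the elliptic equation
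$\Div(A'(\nabla\Phi)\nabla\phi)=0$ and is continuous on $\bar D$. It tends
to a constant at each end, and these constants are also limits along
$\partial D'$. If (\ref{minimum}) failed, $\phi$ would be nonconstant with
an interior minimum, contrary to the strong maximum principle.

\begin{lem}\label{Lwall}
For two uniformly subsonic flows with fluxes $0\le m_1<m_2$, we have
$\rho_1U_1<\rho_2U_2$ on $\partial D$.
\end{lem}

\begin{pf}
In the plane domain $\Omega=\{(x,r):0<r<f(x)\}$ define
\[
\psi_i(x,r)=\int_0^r(\rho_iU_i)(x,t)\,t\,dt,\qquad\xi_i=(-V_i,U_i).
\]
The continuity equation $(r\rho_iU_i)_x+(r\rho_iV_i)_r=0$ gives
$\nabla\psi_i=rA(\xi_i)$, where $A$ now acts on $\R^2$. In particular,
$\psi_i\in C^1(\bar\Omega)$. Irrotationality gives $\Div\xi_i=0$. By
(\ref{mean}), the difference $\psi=\psi_2-\psi_1$ satisfies
$\nabla\psi=rQ(\xi_2-\xi_1)$, and therefore
\[
\Div\big(r^{-1}Q^{-1}\nabla\psi\big)=0\qquad\text{in }\Omega.
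\]
Both flows are uniformly subsonic, so $Q$ is uniformly positive definite.
It is smooth in $\Omega$ and H\"older continuous on $\bar\Omega$.

Put $\mu=(m_2-m_1)/2\pi>0$. Then $\psi=0$ on the axis and $\psi=\mu$ on the
wall. By Lemma \ref{Lfar}, $\psi-\mu r^2/f(x)^2\to0$ uniformly as
$|x|\to\infty$. So if $\psi\ge\mu$ somewhere in $\Omega$, then $\psi$ has
an interior maximum, which the strong maximum principle excludes. Hence
$\psi<\mu$ in $\Omega$. Applying (H) near a point of the wall gives
$\partial\psi/\partial n>0$ there. As $\psi$ is constant on the wall, this
means that $\psi_r=r(\rho_2U_2-\rho_1U_1)>0$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{T2}(d):} Write
$u_m=\partial_x\Phi_m$, and fix $\underline m\in(0,\hat m)$. Lemma
\ref{Lwall} with $m_1=0$ shows that $u_{\underline m}>0$ on $\partial D$.
Its limits at the two ends are positive, so
$\delta=\rho_0^{-1}\inf_{\partial D}u_{\underline m}$ is positive. For
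$m\in[\underline m,\hat m)$, Lemma \ref{Lwall} and $1\le\rho\le\rho_0$ give
$u_m\ge u_{\underline m}/\rho_0\ge\delta$ on $\partial D$. By
(\ref{minimum}), $u_m\ge\delta$ in $\bar D$.\hfill$\Box$

\medskip
Since $U>0$, part (e) is equivalent to the following lemma.

\begin{lem}\label{Langle}
Let $0<m<\hat m$, $\kappa_-=\min\{0,\inf f'\}$ and
$\kappa_+=\max\{0,\sup f'\}$. Then $\kappa_-U\le V\le\kappa_+U$.
\end{lem}

\begin{pf}
Consider the directional derivative $\kappa_+u-v=\kappa_+U-Vy/r$ in
$D'=D\cap\{y>0\}$. On the flat part of $\partial D'$ we have $v=0$, so it
equals $\kappa_+u\ge0$. On the wall we have $V=f'U$ and $0\le y/r\le1$, so
it equals $U(\kappa_+-f'y/r)\ge0$. By (\ref{minimum}) it is nonnegative in
$D'$. Setting $z=0$ gives $V\le\kappa_+U$. The same argument for
$v-\kappa_-u$ gives the other inequality.
\end{pf}

This completes the proof of Theorem \ref{T2}.

\begin{rmk}
{\rm By (\ref{minimum}), the supremum of the speed is its supremum on the
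wall. There $j(q)=\rho U\sqrt{1+f'^2}$, so by Lemma \ref{Lwall} this
supremum is a nondecreasing function of the flux. Together with Theorem
\ref{T2}(c), this shows that $M(m)\uparrow1$ as $m\uparrow\hat m$, and that
no uniformly subsonic flow has flux $m\ge\hat m$.}
\end{rmk}

\section{The Subsonic-Sonic Flow}

\noindent{\bf Proof of Theorem \ref{T3}:} The functions $\Phi_{m_n}$ are
$1$-flows. By (\ref{stable}) with $s=K=1$, the momenta $A(\mathbf u_n)$
form a Cauchy sequence in $L^2_{loc}(\bar D)$, so a subsequence converges
almost everywhere. Since $A^{-1}$ is continuous on the closed unit ball,
along this subsequence $\mathbf u_n\to\mathbf u$ and
$A(\mathbf u_n)\to A(\mathbf u)$ almost everywhere, for some $\mathbf u$
with $|\mathbf u|\le1$. The form (\ref{axi}) is preserved in the limit, and
by Fubini's theorem $(U_n,V_n)\to(U,V)$ for almost every $(x,r)$.

By dominated convergence, $\mathbf u_n\to\mathbf u$ in $L^2_{loc}(\bar D)$.
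Hence $\mathbf u=\nabla\hat\Phi$ for a Lipschitz function $\hat\Phi$, and
in particular $\mathbf u$ is curl free. Passing to the limit in
(\ref{weak}) shows that $\hat\Phi$ is a $1$-flow with flux $\hat m$. For
$\eta\in C_c^\infty(\bar D)$ we have $\eta_\pm=0$, which gives
(\ref{weaklimit}). Finally, $\hat\Phi$ is the only such flow by
(\ref{unique}). The limit is therefore independent of the sequence, and
$\nabla\Phi_m\to\mathbf u$ in $L^2_{loc}(\bar D)$ as
$m\uparrow\hat m$.\hfill$\Box$

\end{document}
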